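\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Pure Nash Equilibria in Aggregative Games of Strategic Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an aggregative game of strategic substitutes, every player chooses a number, and her best reply decreases in a scalar aggregate of the other players' choices. Since the work of Novshek, ever larger classes of aggregators have been shown to guarantee a pure Nash equilibrium without convexity assumptions. We determine exactly which aggregators do so, among the smooth increasing ones that satisfy a constant-rank condition.
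\begin{enumerate}
\item Equilibria are guaranteed if and only if, up to changes of scale, the aggregators are assembled from basic pieces by a composition in which two groups of players see each other through one number each. The basic pieces are given by the derivatives of a multi-affine polynomial or of its logarithm.
\item The guarantee can be tested on games with at most five active players. For up to four players it is equivalent to a symmetry of the Jacobian of the aggregators. For five players this symmetry is not enough.
\item The smooth form of Jensen's potential condition is sufficient but not necessary.
\end{enumerate}
\end{abstract}

\section{Introduction}
Strategies are \emph{substitutes} when each player does less as the others do more. This is the typical situation in quantity competition, in the private provision of public goods, and in the use of congested resources. Fixed costs and indivisibilities are common in these applications. They make best replies jump, so Kakutani's theorem does not yield a pure Nash equilibrium. Monotonicity alone does not help either. If three players each choose between a high and a low action, and each wants to be high exactly when the next one is low, then no pure equilibrium exists.

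What restores existence in many models is aggregation. Player~$i$ chooses a number $x_i$ and cares about the others only through a number $\sigma_i(x_{-i})$. We call the system $\sigma=(\sigma_i)_{i\in N}$ \emph{consistent} if there is a pure Nash equilibrium whenever every player has a best reply that is non-increasing in her aggregate. The following examples show how much depends on the form of $\sigma$.

\begin{example}[Cournot oligopoly]
Each firm reacts to the total output $\sigma_i=\sum_{j\ne i}x_j$ of its rivals. This system is consistent by the theorems of Novshek~\cite{Nov85} and Kukushkin~\cite{Kuk94}.
\end{example}

\begin{example}[Polylinear interactions]
Let $P$ be a polynomial that is \emph{multi-affine}, that is, affine in each variable, and let $\sigma_i=\partial_iP$. Quadratic $P$ give network games with symmetric weights. These systems are consistent; see Dubey et al.~\cite{DHZ06} and Kukushkin~\cite{Kuk05}.
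\end{example}

\begin{example}[Two industries]\label{ex:groups}
The firms form two groups. Each firm reacts to the output of the other firms in its own group plus an increasing function of the total output of the other group. The two groups may use different, nonlinear functions.
\end{example}

\begin{example}[Ratios of symmetric polynomials]\label{ex:ratios}
Let $e_k$ be the $k$-th elementary symmetric polynomial. There are five players with positive strategies, and $\sigma_i=(e_k/e_l)(x_{-i})$. We will see that $e_2/e_1$ and $e_3/e_2$ are consistent, while their product $e_3/e_1$ is not.
\end{example}

The known results for such systems are sufficient conditions. To our knowledge, it has been open which systems are consistent, and whether the potential argument behind the most general of these results reaches all of them.

\subsection{Our results}
We consider smooth aggregators with positive partial derivatives. Such a system is \emph{regular} if, for any four players, the first two agree on the marginal rate of substitution between the last two either at all profiles or at none. Every system is regular around each profile in an open dense set.
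\begin{enumerate}
\item Theorem~\ref{thm:main} characterizes the consistent regular systems. Up to increasing changes of scale, they are the systems obtained from
\[
\sigma_i=\frac{\partial_iP}{1+cP}\bigg|_{x_i=0},\qquad P\text{ multi-affine},\quad c\in\{-1,0,1\},
\]
by a composition that generalizes Example~\ref{ex:groups}. The theorem also shows that it suffices to test games with small strategy sets and at most five active players.
\item Theorem~\ref{thm:five} shows that the number five is sharp. With at most four players, consistency is equivalent to a reciprocity condition on first derivatives. The system $e_3/e_1$ satisfies this condition and is not consistent.
\item Theorem~\ref{thm:jensen} gives a consistent system that has no smooth potential of the kind used by Jensen~\cite{Jen10}. So our sufficient condition covers systems that this method does not.
\end{enumerate}
Sufficiency in Theorem~\ref{thm:main} does not need regularity. For a system that is not regular, the theorem decides consistency around each profile in an open dense set, but we make no claim about consistency on the whole domain. Aggregators that are non-smooth or that ignore some players are outside our scope.

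\subsection{Related work}
For strategic complements, pure equilibria exist by Tarski's theorem~\cite{Tar55}. Vives~\cite{Viv90} observes that this covers two-player games of substitutes. Neary~\cite{Nea26} shows that, for binary actions and arbitrary monotone interactions on a network, existence is guaranteed exactly on bipartite networks. This is a condition on the network, whereas in our setting all players interact and the condition is on the functional form.

Novshek~\cite{Nov85} and Kukushkin~\cite{Kuk94} prove existence for additive aggregation, and Kukushkin~\cite{Kuk98} studies the fixed point problem for more general systems of decreasing reactions. Dubey et al.~\cite{DHZ06} obtain existence from a potential function, by a construction that goes back to Huang~\cite{Hua02}. Kukushkin~\cite{Kuk05} extends it to polylinear interactions. Jensen~\cite{Jen10} gives an abstract version, which asks for one function $g$ whose increments in $x_i$ depend on the other players only through $\sigma_i$, and do so monotonically. Kukushkin~\cite{Kuk15} proves acyclicity of best replies under the broadest assumptions for which this construction works. These are the results closest to ours. Our Lemma~\ref{lem:basic} is an instance of Jensen's theorem.

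Exact conditions for equilibrium existence are known for several classes of games with additive costs. Examples are weighted congestion games (Harks and Klimm~\cite{HK12}), cost sharing games (Gopalakrishnan et al.~\cite{GMW14}), and resource graph games (Harks et al.~\cite{HKM21}). We take the term ``consistent'' from \cite{HK12,HKM21}, as well as the technique of turning small games without equilibria into functional equations. Lemma~\ref{lem:reciprocal} is an ordinal counterpart of the symmetry of the Jacobian proved in~\cite{HKM21}. Our composition is modeled on the split decomposition of Cunningham~\cite{Cun82}.

\section{Preliminaries}
Let $N$ be a set of $n\ge2$ players, and let $X=\prod_{i\in N}X_i$ be a \emph{box}, that is, a product of open intervals. A \emph{system} $\sigma$ consists of $C^\infty$ functions $\sigma_i:X\to\R$ such that $\sigma_i$ does not depend on $x_i$ and $\partial_j\sigma_i>0$ for all $j\ne i$.

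In a \emph{game} for $\sigma$, player~$i$ has a non-empty compact strategy set $Y_i\subset X_i$ and the payoff $U_i(x_i,\sigma_i(x))$. Here $U_i:Y_i\times\R\to\R$ is continuous, and $s\mapsto\arg\max U_i(\cdot,s)$ has a non-increasing selection. The system is \emph{consistent} if every game for it has a pure Nash equilibrium. It is \emph{locally $5$-consistent} if every profile lies in a box such that every game with strategy sets in this box, in which at most five players have more than one strategy, has a pure Nash equilibrium.

A \emph{reaction} is a non-increasing function $r_i:\R\to X_i$ whose range has compact closure in $X_i$. An \emph{equilibrium} of the reactions $(r_i)_{i\in N}$ is a profile $x$ with $x_i=r_i(\sigma_i(x))$ for all $i$.

\begin{lemma}\label{lem:reactions}
The following are equivalent: (a) $\sigma$ is consistent; (b) all reactions with finite ranges have an equilibrium; (c) for all reactions there is a profile $x$ such that every $(\sigma_i(x),x_i)$ lies in the closure of the graph of $r_i$. The same holds if only five players may have more than one strategy.
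\end{lemma}
\begin{proof}
Let the reactions have finite ranges $Y_i$, and call $s$ \emph{attained} if $s\in\sigma_i(\prod_jY_j)$. For consecutive elements $y<y'$ of $Y_i$, choose a non-attained $\theta\in\sigma_i(X)$ such that, for attained $s$, we have $r_i(s)\ge y'$ if and only if $s<\theta$. Let $\Gamma(y,s)$ be any function with $\partial_y\partial_s\Gamma>0$, and define $F_i$ on $Y_i$ by $F_i(y')-F_i(y)=\Gamma(y',\theta)-\Gamma(y,\theta)$. Then
\begin{equation}\label{eq:rationalize}
r_i(s)\text{ is the unique maximizer of }F_i(\cdot)-\Gamma(\cdot,s)\text{ on $Y_i$, for every attained }s.
\end{equation}
With $\Gamma(y,s)=ys$, this shows that (a) implies (b). To obtain (c) from (b), round the reactions to finer and finer finite subsets of their ranges and pass to a limit. Finally, (c) implies (a) because best reply correspondences have closed graphs.
\end{proof}

Two systems are \emph{equivalent} if they differ by increasing diffeomorphisms of the intervals $X_i$ and of the ranges of the functions $\sigma_i$. By (b), equivalence preserves consistency. We will recognize equivalent systems by the next lemma.

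\begin{lemma}\label{lem:parallel}
Let $f$ and $v$ be smooth functions on a box with positive partial derivatives and parallel gradients. Then $f=\phi\circ v$ for a smooth $\phi$ with $\phi'>0$. If $f$ depends smoothly on further parameters, so does $\phi$.
\end{lemma}
\begin{proof}
Let $v(x)=v(x')$ with $x\ne x'$. Move the coordinates that increase from $x$ to $x'$ a fraction $s$ of the way, and move those that decrease a fraction $t$ of the way. For each $s\in[0,1]$, exactly one $t\in[0,1]$ keeps $v$ at the value $v(x)$. This gives a smooth path from $x$ to $x'$ on which $v$, and hence $f$, is constant. So $f=\phi\circ v$. The rest follows from the implicit function theorem.
\end{proof}

We now define the notions that appear in the characterization.

\begin{definition}
A system is \emph{basic} if $0\in X$ and there are a multi-affine polynomial $P$ and $c\in\{-1,0,1\}$ such that $1+cP>0$ on $X$ and
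\[
\sigma_i(x)=\frac{\partial_iP}{1+cP}(0,x_{-i})\qquad\text{for all }i\in N.
\]
\end{definition}

\begin{definition}
Let $A$ and $B$ be disjoint sets with at least two players each. Let $\sigma'$ be a system on $A\cup\{q\}$ and $\sigma''$ a system on $B\cup\{p\}$, where $p$ and $q$ are two further players. Suppose that $\sigma''_p$ takes values in $X_q$ and $\sigma'_q$ takes values in $X_p$. The \emph{composition} of $\sigma'$ and $\sigma''$ is the system on $A\cup B$ given by
\[
\sigma_i(x)=\sigma'_i\bigl(x_A,\sigma''_p(x_B)\bigr)\quad(i\in A),\qquad
\sigma_j(x)=\sigma''_j\bigl(x_B,\sigma'_q(x_A)\bigr)\quad(j\in B).
\]
\end{definition}

Let $\C^*$ be the smallest class of systems that contains the basic ones and is closed under equivalence and composition.

\begin{definition}
Let $i,j,k,l$ be distinct players. We say that $i$ and $j$ \emph{agree on} $k$ and $l$ at a profile if $\partial_k\sigma_i\,\partial_l\sigma_j=\partial_l\sigma_i\,\partial_k\sigma_j$ holds there. A system is \emph{regular} if each of these equations holds at all profiles or at none.
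\end{definition}

Each of these finitely many equations defines a closed set, and the boundary of a closed set is nowhere dense. So every system is regular on a box around each profile in an open dense subset of $X$.

\section{Consistent systems of aggregators}

\begin{theorem}\label{thm:main}
For a regular system $\sigma$, the following statements are equivalent:
\begin{enumerate}
\item $\sigma$ is consistent.
\item $\sigma$ is locally $5$-consistent.
\item $\sigma\in\C^*$.
\end{enumerate}
Moreover, every system in $\C^*$ is consistent, whether or not it is regular.
\end{theorem}

Statement 1 clearly implies statement 2. The two remaining implications are proved in the next two subsections.

\subsection{Proof of Theorem~\ref{thm:main}: 3. $\Rightarrow$ 1.}
Basic systems are covered by the potential argument of \cite{DHZ06,Jen10}, which we include for completeness.

\begin{lemma}\label{lem:basic}
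Every basic system is consistent.
\end{lemma}
\begin{proof}
If $c=0$, let $g=P$ and $\Gamma(y,s)=ys$. Otherwise, let $g=c^{-1}\log(1+cP)$ and $\Gamma(y,s)=c^{-1}\log(1+cys)$. Since $P$ is affine in $x_i$,
\[
g(x)=g(0,x_{-i})+\Gamma(x_i,\sigma_i(x)).
\]
Also, $\partial_y\partial_s\Gamma=(1+cys)^{-2}>0$ on $X_i\times\sigma_i(X)$. Given reactions with finite ranges $Y_i$, choose the $F_i$ as in \eqref{eq:rationalize}. Then every maximizer of $\sum_iF_i(x_i)-g(x)$ on $\prod_iY_i$ is an equilibrium.
\end{proof}

For compositions, we show that each of the two groups can act like a single player with a non-increasing reaction.

\begin{lemma}\label{lem:composition}
The composition of two consistent systems is consistent.
\end{lemma}
\begin{proof}
Fix reactions with finite ranges $Y_i$ for the players in $A\cup B$. Consider the finite sets $T=\sigma''_p(\prod_{j\in B}Y_j)$ and $T'=\sigma'_q(\prod_{i\in A}Y_i)$. For $t\in T$, let $E(t)\subseteq T'$ consist of the values $\sigma'_q(x_A)$, where $x_A$ ranges over the equilibria of the players in $A$ when $x_q=t$.

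We claim that $E$ has a non-increasing selection. Let $t_1<t_2<\dots$ be the elements of $T$. Put $s_0=\infty$ and $s_k=\max\{s\in E(t_k):s\le s_{k-1}\}$, and suppose that this set is empty for the first time at $k=l$. Give player~$q$ the reaction
\[
r_q(s)=t_k\quad\text{if }s_k<s\le s_{k-1}\text{ with }k<l,\qquad r_q(s)=t_l\quad\text{if }s\le s_{l-1}.
\]
Since $\sigma'$ is consistent, there is an equilibrium. If $x_q=t_k$ with $k<l$, this contradicts the maximality of $s_k$. If $x_q=t_l$, it contradicts the choice of $l$. This proves the claim.

Let $f:T\to T'$ be such a selection, and let $f':T'\to T$ be the corresponding selection for $B$. The map $f'\circ f$ is non-decreasing on a finite chain, so it has a fixed point $t$. The profiles $x_A$ and $x_B$ that witness $f(t)$ and $f'(f(t))=t$ together form an equilibrium of the composition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: 2. $\Rightarrow$ 3.}
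The proof has three steps. Three-player games yield a symmetry of the first derivatives. Five-player games yield a condition on the second derivatives of a system that is not a composition. Integrating these conditions gives a basic system.

Call a system \emph{reciprocal} if, for all distinct $i,j,k$,
\begin{equation}\label{eq:reciprocal}
\partial_j\sigma_i\,\partial_k\sigma_j\,\partial_i\sigma_k=\partial_k\sigma_i\,\partial_j\sigma_k\,\partial_i\sigma_j .
\end{equation}

\begin{lemma}\label{lem:reciprocal}
Every locally $5$-consistent system is reciprocal. For every reciprocal system, there are smooth positive functions $\mu_i$ and $M_{ij}=M_{ji}$ with $\partial_j\sigma_i=\mu_iM_{ij}$ for $i\ne j$, such that neither $\mu_i$ nor $M_{ij}$ depends on $x_i$.
\end{lemma}
\begin{proof}
Suppose that the left side of \eqref{eq:reciprocal} is the larger one at $x$, for $(i,j,k)=(1,2,3)$. Then there are $\delta_1,\delta_2,\delta_3>0$ with $\delta_{i+1}\partial_{i+1}\sigma_i>\delta_{i-1}\partial_{i-1}\sigma_i$, where indices are taken modulo $3$. Let each of the three players choose between $x_i$ and $x_i+\varepsilon\delta_i$, and fix the other players. For small $\varepsilon$, the aggregate of~$i$ is larger when only $i+1$ is high than when only $i-1$ is high. So there is a reaction under which $i$ is high exactly when $i+1$ is low. These reactions have no equilibrium, which proves the first claim.

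Now let $\mu_1=1$, let $\mu_i=\partial_1\sigma_i/\partial_i\sigma_1$ for $i\ne1$, and let $M_{ij}=\partial_j\sigma_i/\mu_i$. By \eqref{eq:reciprocal}, $M$ is symmetric. Put $\alpha_i=\partial_i\log\mu_i$. Since $\sigma_i$ does not depend on $x_i$, we have $\partial_i\log M_{ij}=-\alpha_i$, and hence $\partial_j\alpha_i=\partial_i\alpha_j$. So $\alpha_i=\partial_i\log m$ for some positive function $m$. Replace $\mu_i$ by $\mu_i/m$ and $M$ by $mM$.
\end{proof}

From now on, $\sigma$ is regular and reciprocal. We set $M_{ii}=0$ and $\beta_{ik}=\partial_k\log\mu_i$, so that $\beta_{ii}=0$ and
\begin{equation}\label{eq:second}
\partial_j\partial_k\sigma_i/\mu_i=\partial_kM_{ij}+\beta_{ik}M_{ij}.
\end{equation}
This expression is symmetric in $j$ and $k$. Summing the resulting identities over the cyclic shifts of distinct $i,j,k$ gives
\begin{equation}\label{eq:cocycle}
M_{ij}(\beta_{ik}-\beta_{jk})+M_{jk}(\beta_{ji}-\beta_{ki})+M_{ki}(\beta_{kj}-\beta_{ij})=0 .
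\end{equation}

The following notions refer to a fixed profile. A \emph{cocycle} is any array with zero diagonal that satisfies \eqref{eq:cocycle}. Every array of the form
\begin{equation}\label{eq:trivial}
\beta_{ik}=\gamma_k-\lambda_iM_{ik}\qquad(i\ne k)
\end{equation}
is a cocycle, and we call such cocycles \emph{trivial}. A \emph{split} of $S\subseteq N$ is a partition of $S$ into two sides $A,B$, with at least two players each, such that $(M_{ij})_{i\in A,j\in B}$ has rank one. The set $S$ is \emph{prime} if $|S|\ge4$ and $S$ has no split. By regularity, splits do not depend on the profile. A quadruple is prime exactly if the three products $M_{ij}M_{kl}$, $M_{ik}M_{jl}$, $M_{il}M_{jk}$ are distinct. We call it \emph{flat} if they are all equal. All these notions are preserved by \emph{rescaling}, which replaces $M_{ij}$ by $M_{ij}/(w_iw_j)$ and $\beta_{ik}$ by $\beta_{ik}/w_k$ for some numbers $w_i\ne0$.

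\begin{lemma}\label{lem:quadruple}
Every prime set contains a prime quadruple. On a prime quadruple, every cocycle is trivial, and $\gamma$ and $\lambda$ in \eqref{eq:trivial} are unique.
\end{lemma}
\begin{proof}
Let $S$ be a prime set without a prime quadruple, with $1\in S$. Rescale so that $M_{1j}=1$ for all $j\ne1$, and color each pair $\{j,k\}\subseteq S\setminus\{1\}$ with the number $M_{jk}$. No triangle has three colors, since together with player~$1$ it would form a prime quadruple. By Gallai's theorem \cite{Gal67,GS04}, $S\setminus\{1\}$ has a partition into at least two parts such that any two parts are joined in a single color, and at most two colors occur between parts. A part with two or more players would be a side of a split. So only two colors $a\ne b$ occur at all.

A path on four vertices that is induced in color $a$ has the products $a^2,ab,b^2$, so it would be a prime quadruple. A graph with at least two vertices and no such induced path has two vertices with the same neighbors among the remaining ones~\cite{CLS81}. These two vertices form a side of a split, a contradiction.

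Now let $\{i,j,k,l\}$ be prime, so that $M_{ik}M_{jl}\ne M_{il}M_{jk}$. If the right side of \eqref{eq:trivial} vanishes, then $\lambda_iM_{ik}=\lambda_jM_{jk}$ and $\lambda_iM_{il}=\lambda_jM_{jl}$. Hence $\lambda_i=\lambda_j=0$, and then $\gamma=\lambda=0$. So the trivial cocycles form a space of dimension~$8$. The unknowns $\beta_{ij},\beta_{ji}$ occur only in the equations \eqref{eq:cocycle} for $\{i,j,k\}$ and $\{i,j,l\}$, where their coefficients form a non-singular matrix. This holds for every pair $i,j$, so the four equations are independent. The space of cocycles therefore has dimension $12-4=8$ as well.
\end{proof}

We will extend triviality to larger sets step by step. Suppose that a cocycle is trivial on $S$. Subtract a trivial cocycle to obtain a cocycle $E$ that vanishes on $S$. For $p\notin S$ and $i\in S$, consider the point
\[
\pi_i=(a_i,b_i)=(E_{ip},\,E_{pi}/M_{ip})\in\R^2 .
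\]
For the triple $\{i,j,p\}$, equation \eqref{eq:cocycle} reads
\begin{equation}\label{eq:slope}
M_{ij}(a_i-a_j)=M_{ip}M_{jp}(b_i-b_j).
\end{equation}
In particular, distinct points differ in both coordinates. Changing $\gamma_p$ and $\lambda_p$ translates all points by a common vector, which can be chosen freely. So the cocycle is trivial on $S\cup\{p\}$ if all points coincide. The next lemma is the only place where games with five players are needed. We prove it in Section~\ref{sec:five}.

\begin{lemma}\label{lem:five}
Let $\sigma$ be regular and locally $5$-consistent, let $S$ be a prime quadruple, and let $p\notin S$. Then, at every profile, the four points $\pi_i$ of the cocycle $\beta$ are not pairwise distinct.
\end{lemma}

\begin{lemma}\label{lem:trivial}
Let $\sigma$ be regular and locally $5$-consistent, and let $N$ be prime. Then $\beta$ is trivial at every profile.
\end{lemma}
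\begin{proof}
Fix a profile. By Lemma~\ref{lem:quadruple}, there is a maximal prime set $S$ on which $\beta$ is trivial. Suppose that $S\ne N$, and define $E$ as above. Call $p\notin S$ a \emph{twin} of $i\in S$ if $M_{pk}/M_{ik}$ is the same for all $k\in S\setminus\{i\}$. Since $S$ is prime, no two of its rows $i,j$ are proportional on $S\setminus\{i,j\}$. So $p$ is a twin of at most one player.

Fix $p\notin S$. As $S$ contains a prime quadruple, Lemma~\ref{lem:five} shows that two of the points $\pi_i$ coincide. Let $B$ be the set of players in $S$ that have this point. For $k\in S\setminus B$, equation \eqref{eq:slope} shows that $M_{ik}/M_{ip}$ does not depend on $i\in B$. Since $S$ has no split, either $B=S$, or $B=S\setminus\{k\}$ and $p$ is a twin of $k$. If $p$ is not a twin of any player, then $S\cup\{p\}$ is prime and $B=S$, contrary to the maximality of $S$.

So every $p\notin S$ is a twin of some $\iota(p)\in S$. After rescaling and adjusting $\gamma_p$ and $\lambda_p$, we have
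\[
M_{pk}=M_{\iota(p)k}\quad\text{and}\quad E_{pk}=E_{kp}=0\qquad\text{for all }k\in S\setminus\{\iota(p)\}.
\]
Put $\iota(k)=k$ for $k\in S$. If $M_{pq}=M_{\iota(p)\iota(q)}$ held whenever $\iota(p)\ne\iota(q)$, then a fiber of $\iota$ with two or more players would be a side of a split of $N$. Hence there are $p,q\notin S$ with $i=\iota(p)\ne j=\iota(q)$ and $M_{pq}\ne M_{ij}$.

We show that $E$ vanishes on $S'=S\cup\{p,q\}$. Let $k\in S\setminus\{i,j\}$. Equation \eqref{eq:cocycle} for $\{p,q,k\}$ gives $M_{ik}E_{pq}=M_{jk}E_{qp}$. Since $M_{ik}/M_{jk}$ is not the same for all such $k$, we get $E_{pq}=E_{qp}=0$. The equations for $\{i,p,k\}$ and $\{i,p,q\}$ now give $E_{ip}=E_{pi}$ and $M_{ij}E_{ip}=M_{pq}E_{pi}$. So $E_{ip}=E_{pi}=0$, and likewise $E_{jq}=E_{qj}=0$.

Finally, $S'$ is prime. Indeed, one side of a split of $S'$ contains at most one player of $S$. It is not $\{p,q\}$, because the rows $i$ and $j$ are not proportional on $S\setminus\{i,j\}$. If it contains $p$ and some $k\in S$, then $k=i$. In that case it does not contain $q$, since $i\ne j$. But $\{p,i\}$ is not a side of a split, since $M_{pq}\ne M_{ij}=M_{iq}$. The same argument applies with $q$ in place of $p$. This contradicts the maximality of $S$.
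\end{proof}

We now integrate the conditions that we have obtained.

\begin{lemma}\label{lem:integrate}
Let $\sigma$ be regular and reciprocal. Suppose that $n\le3$, or that $N$ is prime and $\beta$ is trivial at every profile. Then $\sigma$ is equivalent to a basic system.
\end{lemma}
\begin{proof}
For $n=2$, take $P=x_1x_2$ and $c=0$. For $n=3$, the function $M_{23}$ depends only on $x_1$, and similarly for the other pairs. In coordinates with $dx_1'=dx_1/M_{23}$, and so on, the two partial derivatives of each $\sigma_i$ are equal. By Lemma~\ref{lem:parallel}, we can take $P=e_2$ and $c=0$.

Now let $N$ be prime, and let $S$ be a prime quadruple. By Lemma~\ref{lem:quadruple}, $\gamma$ and $\lambda$ in \eqref{eq:trivial} are unique on $S$, and hence on $N$. They are therefore smooth functions on $X$. Put $\kappa_i=\partial_i\lambda_i$. Differentiating \eqref{eq:trivial} with respect to $x_i$ gives
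\[
\partial_i\gamma_k=\kappa_iM_{ik}\qquad(i\ne k).
\]

\paragraph{All $\kappa_i$ are equal.}
Where $x_i$ is held fixed, the form $\gamma=\sum_k\gamma_k\,dx_k$ equals $d\log\mu_i+(\lambda_i/\mu_i)\,d\sigma_i$. So $d\gamma\wedge d\sigma_i=0$ there. For distinct $i,j,k,l$, this says
\[
(\kappa_j-\kappa_k)M_{jk}M_{il}+(\kappa_k-\kappa_l)M_{kl}M_{ij}+(\kappa_l-\kappa_j)M_{lj}M_{ik}=0 .
\]
Subtracting the same equation with $i$ and $l$ exchanged yields
\[
(\kappa_j+\kappa_k-\kappa_i-\kappa_l)(M_{ij}M_{kl}-M_{ik}M_{jl})=0 .
\]
Hence the $\kappa_i$ with $i\in S$ have a common value $\kappa$. Suppose that $\kappa_p\ne\kappa$ at some profile. Then $p$ forms a flat quadruple with any three players of $S$. So $M_{ij}/(M_{ip}M_{jp})$ is the same for all pairs in $S$, and $S$ is flat, a contradiction.

It follows that $\gamma=d\log\rho$ for a positive function $\rho$, and that $\partial_i\partial_j\log\rho=\kappa M_{ij}$ for $i\ne j$.

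\paragraph{The ratio $\kappa/\rho$ is constant.}
For distinct $i,j,k$, equations \eqref{eq:second} and \eqref{eq:trivial} give
\begin{equation}\label{eq:third}
\partial_k(\rho M_{ij})=\rho\,\bigl(\partial_j\partial_k\sigma_i/\mu_i+\lambda_iM_{ij}M_{ik}\bigr).
\end{equation}
So this expression is symmetric in $i,j,k$. The same is true of $\partial_k(\kappa M_{ij})$. Hence $\phi=\kappa/\rho$ satisfies $M_{ij}\partial_k\phi=M_{ik}\partial_j\phi$. As $S$ is prime, the partial derivatives of $\phi$ in $S$ vanish, and then all of them do. So $\phi$ is a constant.

\paragraph{Case $\phi=0$.}
Here $\rho=\prod_i\rho_i(x_i)$ with positive $\rho_i$. Choose coordinates with $dx_i'=\rho_i\,dx_i$ that vanish at some profile, and write $\partial'_i$ for the new derivatives. Put $\hat M_{ij}=\rho M_{ij}/(\rho_i\rho_j)$. This function depends on neither $x_i'$ nor $x_j'$. By \eqref{eq:third}, $\partial_k'\hat M_{ij}=\partial_j'\hat M_{ik}$, which does not depend on $x_k'$. So $\hat M_{ij}$ is multi-affine, and its coefficient of $\prod_{k\in T}x_k'$ depends only on the set $T\cup\{i,j\}$. Hence $\hat M_{ij}=\partial_i'\partial_j'P$ for a multi-affine $P$. The gradients of $\sigma_i$ and $\partial_i'P$ are parallel, and Lemma~\ref{lem:parallel} completes this case with $c=0$.

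\paragraph{Case $\phi\ne0$.}
Put $Q=\rho^{-1/2}$, so that $\partial_i^2Q/Q=\gamma_i^2/4-\partial_i\gamma_i/2$. For $j\ne i$, we have $\partial_j\gamma_i=\phi\rho M_{ij}$, and therefore $\partial_i\partial_j\gamma_i=\gamma_i\,\partial_j\gamma_i$. It follows that $\partial_i^2Q/Q$ depends only on $x_i$. Fix $x^0\in X$, and put
\[
Q_i(x_i)=Q(x_i,x^0_{-i}),\qquad x_i'=\int_{x_i^0}^{x_i}Q_i^{-2}.
\]
For fixed $x_{-i}$, the function $Q$ solves a second-order linear equation in $x_i$ whose solutions are spanned by $Q_i$ and $x_i'Q_i$. So $\tilde Q=Q/\prod_iQ_i$ is a positive multi-affine polynomial in $x'$, and $\partial_i\partial_j\log\tilde Q=-\frac12\phi\rho M_{ij}$. Let $c=-\operatorname{sign}\phi$ and $P=c(\tilde Q-1)$. Then $\partial_i'P/(1+cP)=c\,\partial_i'\log\tilde Q$. At $x_i'=0$, the gradient of this function in $x_{-i}$ is a positive multiple of the gradient of $\sigma_i$. Lemma~\ref{lem:parallel} completes the proof.
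\end{proof}

It remains to treat systems with a split.

\begin{lemma}\label{lem:split}
Let $\sigma$ be regular and reciprocal, and let $N$ have a split. Then $\sigma$ is the composition of two regular reciprocal systems with fewer players. If $\sigma$ is locally $5$-consistent, so are both of them.
\end{lemma}
\begin{proof}
Let $A,B$ be the sides of the split. Fix $i_0\in A$, $j_0\in B$ and $x^0\in X$, and put $v(x_B)=\sigma_{i_0}(x_A^0,x_B)$ and $u(x_A)=\sigma_{j_0}(x_A,x_B^0)$. The direction of the vector $(M_{ij})_{j\in B}$ is the same for all $i\in A$, and it does not depend on $x_i$. So it does not depend on $x_A$ at all, and it is the direction of $\nabla v$. By Lemma~\ref{lem:parallel}, $\sigma_i=\sigma_i'(x_A,v(x_B))$ for $i\in A$. Let $X_q$ be the range of $v$, and put $\sigma_q'=u$. Define $\sigma''$ in the same way, with $\sigma_p''=v$. Then $\sigma$ is the composition of $\sigma'$ and $\sigma''$.

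Fix the strategies of the players in $B\setminus\{j_0\}$. The system that $\sigma$ induces on $A\cup\{j_0\}$ is equivalent to $\sigma'$ with $x_q$ restricted to an open subinterval of $X_q$. As the fixed strategies vary, these subintervals cover $X_q$. So $\sigma'$ inherits regularity, reciprocity and local $5$-consistency. The same holds for $\sigma''$.
\end{proof}

Statement 3 now follows from statement 2 by induction on $n$. The system is reciprocal by Lemma~\ref{lem:reciprocal}. If $N$ has a split, apply Lemma~\ref{lem:split} and the induction hypothesis. Otherwise, apply Lemmas~\ref{lem:trivial} and~\ref{lem:integrate}.

\section{Games with five players}\label{sec:five}
In this section, we prove Lemma~\ref{lem:five}. Suppose that the four points $\pi_i$ are pairwise distinct at a profile $x^0$. We fix all players outside $S\cup\{p\}$ and construct reactions, with ranges arbitrarily close to $x^0$, that violate Lemma~\ref{lem:reactions}(c).

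We first find reactions for the linearized system whose equilibria form a circle and one isolated point. The second-order terms of $\sigma$ then create a drift along the circle, which destroys the equilibria on it. A small jump in one reaction destroys the isolated one. Below, $M$ and $\beta$ are evaluated at $x^0$, except where they are differentiated.

\subsection{The interaction matrix}

\begin{lemma}\label{lem:ranktwo}
On $S\cup\{p\}$, every cocycle is a multiple of $\beta$ plus a trivial cocycle. After a rescaling, $M_{ij}=\nu_0+\nu_2u_iu_j$ for $i\ne j$, where $\nu_0\nu_2\ne0$ and the $u_i$ are distinct numbers with $|u_i|<1/10$.
\end{lemma}
\begin{proof}
We first show that no three of the points are collinear. Suppose that $\pi_i,\pi_j,\pi_l$ are. By \eqref{eq:slope}, $M_{ip}/M_{il}=M_{jp}/M_{jl}$ at $x^0$, and by regularity this holds on all of $X$. Call this common ratio $\varrho$. We have $\partial_lM_{ip}=M_{il}\,\partial_l\varrho$ and $\partial_pM_{il}=-M_{il}\,\partial_p\log\varrho$. So the symmetry of \eqref{eq:second} gives
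\[
\beta_{ip}-\varrho\beta_{il}=\partial_l\varrho+\partial_p\log\varrho=\beta_{jp}-\varrho\beta_{jl}.
\]
The two outer expressions are also equal for every trivial cocycle, and hence for $E$. Thus $a_i=a_j$, a contradiction.

By Lemma~\ref{lem:quadruple}, any other cocycle also defines points $\pi_i'$. By \eqref{eq:slope}, $\pi_i'-\pi_j'$ is a multiple of $\pi_i-\pi_j$. Since no three of the $\pi_i$ are collinear, there are a scalar $t$ and a point $\pi_0$ with $\pi_i'=\pi_0+t\pi_i$ for all $i$. Subtracting $t\beta$ from the cocycle makes all its points coincide. This proves the first claim.

For the second claim, rescale so that $M_{ip}=1$ and $M_{ij}=(b_i-b_j)/(a_i-a_j)$ for $i,j\in S$. There are polynomials $R_0$ of degree at most $2$ and $R_1$ of degree at most $1$, not both zero, with $R_0(a_i)=b_iR_1(a_i)$ for the four players $i\in S$. Clearly $R_1\ne0$. If $R_1(a_i)=0$, then $R_0/R_1$ is affine and the other three points are collinear. So $R_1(a_i)\ne0$ for all $i$. Define a symmetric bilinear form $\mathcal B$ on $\R^2$ by the Bezoutian
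\[
\mathcal B\bigl((1,s),(1,t)\bigr)=\frac{R_0(s)R_1(t)-R_0(t)R_1(s)}{s-t}.
\]
With $z_i=(1,a_i)/R_1(a_i)$, we have $M_{ij}=\mathcal B(z_i,z_j)$ on $S$. Since $S$ is not flat, $\mathcal B$ is non-degenerate. So the coefficient $r$ of $t^2$ in $R_0$ is non-zero. The coefficient of $s$ in the Bezoutian is $rR_1(t)$, so $z_p=(0,1/r)$ satisfies $\mathcal B(z_p,z_i)=1=M_{ip}$.

The five vectors $z_i$ are pairwise independent. Choose a $\mathcal B$-orthogonal basis whose second vector is parallel to none of them and is sufficiently long. In this basis, $z_i=w_i(1,u_i)$ with $w_i\ne0$ and $|u_i|<1/10$. Rescaling by $w$ gives the claim.
\end{proof}

We number the five players $1,\dots,5$ and let $w$ denote the total rescaling. For $\delta>0$, we use the variables
\[
\xi_i=\frac{w_i(x_i-x_i^0)}{\delta},\qquad\sigma_i^\delta=\frac{\sigma_i-\sigma_i(x^0)}{\delta\,w_i\,\mu_i(x^0)} .
\]
Even if $w_i<0$, a reaction is non-increasing in these variables exactly if it is non-increasing in the original ones. From now on, $M$ and $\beta$ are the rescaled arrays. Note that $M_{12}M_{13}/M_{23}>0$ still holds. On compact sets, we have the expansion, in $C^1$,
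\[
\sigma^\delta(\xi)=M\xi+\delta W(\xi)+O(\delta^2),
\]
where each $W_i$ is a quadratic form. Put $\eta=M\xi$. By \eqref{eq:second} and the symmetry of $\partial_kM_{ij}$ in $i$ and $j$,
\begin{equation}\label{eq:curl}
d\Bigl(\sum_iW_i\,d\xi_i\Bigr)=\sum_i(\beta\xi)_i\,d\eta_i\wedge d\xi_i .
\end{equation}

\subsection{A circle of equilibria}
Let $V$ be the $5\times2$ matrix with rows $v_i=(1,u_i)$. Let $B=\diag(\nu_0,\nu_2)$ and $\tilde M=VBV^\top$, so that $\tilde M$ agrees with $M$ off the diagonal. We choose $c\in\R^5$ with
\[
\sum_ic_i\,(1,u_i,u_i^2)=(-1/\nu_0,\,0,\,-1/\nu_2),\qquad\text{that is,}\qquad V^\top\diag(c)V=-B^{-1}.
\]
The values $c_4,c_5$ are free. If they are zero, then $c_1=-M_{23}/\bigl(\nu_0\nu_2(u_1-u_2)(u_1-u_3)\bigr)$, and similarly for $c_2$ and $c_3$. In that case $\tilde M_{11}+1/c_1=M_{12}M_{13}/M_{23}>0$.

Take $c_4=c_5>0$ small. Then all $c_i$ are non-zero, and the matrix $H=\tilde M+\diag(c)^{-1}$ is positive definite on the coordinates $\{1,4,5\}$. Moreover, $H\diag(c)V=0$. So $H$ is positive semidefinite, and its kernel is the column space of $\diag(c)V$. Its diagonal entries are positive, because its other entries are non-zero.

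Next, let $\zeta_i(t)=\zeta_{i1}t+\zeta_{i2}t^2+\zeta_{i3}t^3$. The coefficients are determined by the Vandermonde systems
\begin{equation}\label{eq:moments}
\sum_i\zeta_{id}\,(1,u_i,u_i^2,u_i^3,u_i^4)=
\begin{cases}(1,0,1,0,0)&\text{for }d=1,\\(0,0,0,0,1)&\text{for }d=2,\\-(1,0,\tfrac13,0,1)&\text{for }d=3.\end{cases}
\end{equation}
Expanding shows that, for $y\in\R^2$,
\begin{equation}\label{eq:hat}
\sum_i\zeta_i(v_i\cdot y)\,v_i=(1-|y|^2)\,y .
\end{equation}

For small $\varepsilon>0$, the function $f_i(t)=c_it+\varepsilon\zeta_i(t)$ is a diffeomorphism from $[-2,2]$ onto an interval $I_i$ that contains $0$ in its interior. On $I_i$, put $\tau_i(\xi_i)=\tilde M_{ii}\xi_i+f_i^{-1}(\xi_i)$. Its derivative tends to $H_{ii}$ as $\varepsilon\to0$, so $\tau_i'>0$ for small $\varepsilon$. On $I=\prod_iI_i$, define
\[
G(\xi)=M\xi+\tau(\xi)=\tilde M\xi+t,\qquad\text{where }t_i=f_i^{-1}(\xi_i).
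\]
The Jacobian $J$ of $G$ is symmetric. Let $D$ be the image of the closed unit disc under the embedding $y\mapsto f(Vy)$, and let $C$ be its boundary circle.

\begin{lemma}\label{lem:circle}
For all sufficiently small $\varepsilon>0$, the following hold.
\begin{itemize}
\item[(a)] Every $\xi\in I$ with $\xi^\top G(\xi)\le0$ lies in the interior of $I$.
\item[(b)] The zero set of $G$ is $C\cup\{0\}$.
\item[(c)] At every point of $C$, the kernel of $J$ is the tangent line of $C$. At $0$, the matrix $J$ is invertible and $(J^{-1})_{11}<0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), we have $\xi^\top G(\xi)=\xi^\top H\xi-\varepsilon\sum_i\xi_i\zeta_i(t_i)/c_i$. If this is non-positive, then $\xi^\top H\xi=O(\varepsilon)$ and the sum is non-negative. So every limit of the corresponding vectors $t$, as $\varepsilon\to0$, has the form $t=Vy$ and satisfies $\sum_it_i\zeta_i(t_i)\ge0$. By \eqref{eq:hat}, this means $(1-|y|^2)|y|^2\ge0$. Hence $|y|\le1$ and $|t_i|\le|v_i|<2$, which proves (a).

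For (b), $G(\xi)=0$ holds exactly if $t=Vy$ with $y=-BV^\top\xi$. By \eqref{eq:hat},
\begin{equation}\label{eq:plane}
V^\top f(Vy)=-B^{-1}y+\varepsilon(1-|y|^2)\,y .
\end{equation}
So the zeros are the points $f(Vy)$ with $(1-|y|^2)y=0$.

For (c), we have $J=VBV^\top+F^{-1}$ with $F=\diag(f_i'(t_i))$. Differentiating \eqref{eq:plane} gives
\[
K:=B^{-1}+V^\top FV=\varepsilon\bigl((1-|y|^2)\,\mathrm{Id}-2yy^\top\bigr).
\]
The kernel of $J$ is the image of the kernel of $K$ under $FV$. For $|y|=1$, this is the tangent line. At $y=0$, we have $K=\varepsilon\,\mathrm{Id}$, so $J^{-1}=F-\varepsilon^{-1}FVV^\top F$. Since $F_{11}\to c_1\ne0$, the first diagonal entry is negative for small $\varepsilon$.
\end{proof}

We fix such an $\varepsilon$. The next lemma produces the drift.

\begin{lemma}\label{lem:drift}
The integral $h=\oint_C\sum_iW_i\,d\xi_i$ is non-zero.
\end{lemma}
\begin{proof}
For a cocycle $\beta'$, let $h(\beta')=\int_D\sum_i(\beta'\xi)_i\,d\eta_i\wedge d\xi_i$. By \eqref{eq:curl} and Stokes' theorem, $h=h(\beta)$. On $C$ we have $\eta_i=-\tau_i(\xi_i)$, so Stokes' theorem also gives
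\begin{equation}\label{eq:vanish}
\int_D\xi_i\,d\eta_i\wedge d\xi_i=\int_D\eta_i\,d\eta_i\wedge d\xi_i=0 .
\end{equation}
Moreover, $\sum_id\eta_i\wedge d\xi_i=0$, because $M$ is symmetric. A trivial cocycle has $(\beta'\xi)_i=\gamma^\top\xi-\gamma_i\xi_i-\lambda_i\eta_i$, and therefore $h(\beta')=0$. By Lemma~\ref{lem:ranktwo}, it suffices to find one cocycle $\beta^*$ with $h(\beta^*)\ne0$.

Let $\beta^*_{ik}=u_i(\nu_2u_k^2-\nu_0)$ for $i\ne k$. Substituted into \eqref{eq:cocycle}, this gives the cyclic sum of $(\nu_0+\nu_2u_iu_j)(u_i-u_j)(\nu_2u_k^2-\nu_0)$. The sum vanishes, because $(u_i-u_j)u_k^2$ and $u_iu_j(u_i-u_j)$ have the same cyclic sum, while $u_i-u_j$ and $u_k(u_i-u_j)$ have cyclic sum zero. So $\beta^*$ is a cocycle.

Put $m_r=\sum_iu_i^r\xi_i$ and $\omega=\nu_2m_2-\nu_0m_0$. Up to constant multiples of $\xi_i$, we have $(\beta^*\xi)_i=u_i\omega$ and $\eta_i=\nu_0m_0+\nu_2u_im_1$. Hence $\sum_iu_i\,d\eta_i\wedge d\xi_i=dm_1\wedge d\omega$, and \eqref{eq:vanish} yields
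\[
h(\beta^*)=\int_D\omega\,dm_1\wedge d\omega=-\frac12\oint_C\omega^2\,dm_1 .
\]
On $C$, equation \eqref{eq:plane} gives $m_0=-y_1/\nu_0$ and $m_1=-y_2/\nu_2$. By the choice of $c$ and by \eqref{eq:moments},
\[
m_2=-y_1/\nu_2+\varepsilon\bigl(y_1+y_2^2-\tfrac13y_1^3-3y_1y_2^2\bigr)+L(y_2),
\]
where $L$ is an odd polynomial. Using $y_1^2=1-y_2^2$, we obtain
\[
\omega/\nu_2=L(y_2)+\varepsilon y_2^2+\tfrac23\varepsilon\,y_1(1-4y_2^2).
\]
In $\oint\omega^2\,dy_2$, the terms that are even in $y_1$ integrate to zero, and so do the terms that are odd in $y_2$. With $y=(\cos\varphi,\sin\varphi)$, what remains is
\[
h(\beta^*)=\frac{2\nu_2\varepsilon^2}{3}\int_0^{2\pi}\cos^2\varphi\,\sin^2\varphi\,(1-4\sin^2\varphi)\,d\varphi=-\frac{\pi\nu_2\varepsilon^2}{6}\ne0 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:five}}
Parametrize $C$ as $\xi(\varphi)$, using $y=(\cos\varphi,\sin\varphi)$. The function $\xi'(\varphi)^\top W(\xi(\varphi))$ is a trigonometric polynomial of degree at most $9$ with mean $h/2\pi$. We first make this drift constant.

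We have $v_i\cdot y=|v_i|\cos(\varphi-\varphi_i)$ with $\varphi_i=\arctan u_i$. So $\cos k(\varphi-\varphi_i)$ is a smooth function of $\xi_i(\varphi)$ for every integer $k$. Since $0<|\varphi_1-\varphi_2|<\pi/9$, these functions for $i=1,2$ span all trigonometric polynomials of degree at most~$9$. Each such polynomial therefore has the form $\Psi_1(\xi_1(\varphi))+\Psi_2(\xi_2(\varphi))$. Taking derivatives, we find smooth functions $\psi_i$ on $I_i$ with
\begin{equation}\label{eq:drift}
\xi'(\varphi)^\top(W+\psi)(\xi(\varphi))=h/2\pi\qquad\text{for all }\varphi .
\end{equation}

For small $\delta$, the function $\tau_i+\delta\psi_i$ has a positive derivative. Let $r_i(s)$ be the point of $I_i$ at which this function is closest to $-s$. Then $r_i$ is a continuous reaction. Put
\[
G^\delta=\sigma^\delta+\tau+\delta\psi=G+\delta(W+\psi)+O(\delta^2).
\]
If $\xi_i$ is interior to $I_i$, then $\xi_i-r_i(\sigma^\delta_i(\xi))$ has the sign of $G_i^\delta(\xi)$. In an equilibrium, $G_i^\delta\le0$ if $\xi_i$ is the upper end of $I_i$, and $G_i^\delta\ge0$ if it is the lower end. So every equilibrium satisfies $\xi^\top G^\delta(\xi)\le0$. By Lemma~\ref{lem:circle}(a) and (b) and compactness, for small $\delta$ all equilibria are zeros of $G^\delta$ close to $C\cup\{0\}$.

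\paragraph{There is no equilibrium near $C$.}
Otherwise, write one as $\xi(\varphi)+z$, where $\xi(\varphi)$ is a nearest point of $C$. Then $z$ is orthogonal to $\xi'(\varphi)$, and
\[
0=Jz+\delta(W+\psi)(\xi(\varphi))+O(|z|^2+\delta^2).
\]
By Lemma~\ref{lem:circle}(c), $z=O(\delta)$. Multiply the equation by $\xi'(\varphi)^\top$, which annihilates $J$. With \eqref{eq:drift}, we get $\delta h=O(\delta^2)$. For small $\delta$, this contradicts Lemma~\ref{lem:drift}.

\paragraph{The remaining equilibrium can be removed.}
Fix a small $\delta$. By Lemma~\ref{lem:circle}(c), there is now exactly one equilibrium $\xi^*$. It is close to $0$, and the Jacobian $J_*$ of $G^\delta$ at $\xi^*$ satisfies $(J_*^{-1})_{11}<0$. For small $\vartheta>0$, change $r_1$ by rounding all its values in $(\xi_1^*-\vartheta,\xi_1^*+\vartheta)$ to a nearest end of this interval. The result is still a reaction.

Since $\sigma$ is locally $5$-consistent and $\delta$ is small, Lemma~\ref{lem:reactions}(c) yields a profile $\xi$ for the changed reactions. As $\vartheta\to0$, these profiles converge to $\xi^*$, because every limit is an equilibrium of the unchanged reactions. For small $\vartheta$, we thus have $G_i^\delta(\xi)=0$ for $i\ne1$ and $\xi_1\ne\xi_1^*$. Rounding moves values away from $\xi_1^*$, so $r_1(\sigma_1^\delta(\xi))$ lies between $\xi_1^*$ and $\xi_1$. Hence
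\[
G_1^\delta(\xi)\,(\xi_1-\xi_1^*)\ge0 .
\]
On the other hand, the inverse function theorem gives
\[
\xi_1-\xi_1^*=G_1^\delta(\xi)\,\bigl((J_*^{-1})_{11}+o(1)\bigr).
\]
So $G_1^\delta(\xi)$ is non-zero and has the opposite sign to $\xi_1-\xi_1^*$. This contradiction proves Lemma~\ref{lem:five} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Reciprocity and potentials}
We close by comparing consistency with two simpler conditions. The first is reciprocity, which is necessary by Lemma~\ref{lem:reciprocal}.

\begin{theorem}\label{thm:five}
A regular system with at most four players is consistent if and only if it is reciprocal. There is a regular reciprocal system with five players that is not consistent, although every game for it with at most four active players has a pure Nash equilibrium.
\end{theorem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:reciprocal}, \ref{lem:quadruple}, \ref{lem:integrate} and~\ref{lem:split}, together with the consistency of the systems in $\C^*$.

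For the second claim, let $X_1,\dots,X_5\subset(0,\infty)$ be pairwise disjoint, and let $\sigma_i=(e_3/e_1)(x_{-i})$. Differentiating gives $\partial_j\sigma_i=\mu_iM_{ij}$ with
\[
\mu_i=e_1(x_{-i})^{-2},\qquad M_{ij}=(x_k+x_l)(x_l+x_m)(x_k+x_m),
\]
where $k,l,m$ are the other three players. So $\sigma$ is reciprocal. Put $p_i=\prod_{k\ne i}(x_i+x_k)$. Up to a factor that is common to all pairs, $M_{ij}=(x_i+x_j)/(p_ip_j)$. Since
\[
(x_i+x_k)(x_j+x_l)-(x_i+x_l)(x_j+x_k)=(x_i-x_j)(x_l-x_k)\ne0,
\]
no two players ever agree on two others. Hence $\sigma$ is regular and $N$ is prime. By the first claim, fixing the strategy of any one player leaves a consistent system.

Suppose that $\beta_{ik}=-2/e_1(x_{-i})$ is trivial at some profile. Subtract the equations \eqref{eq:trivial} for two rows $i$ and $j$, and multiply by $p_k$. This shows that the three points $(x_k,p_k)$ with $k\notin\{i,j\}$ are collinear. So $p_k=\ell(x_k)$ for all $k$, with one affine function $\ell$. Then the monic quintic $\prod_k(t+x_k)-2t\ell(t)$ vanishes at every $x_k$, and hence equals $\prod_k(t-x_k)$. This fails at $t=0$. By Lemma~\ref{lem:trivial}, $\sigma$ is not consistent.
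\end{proof}

The other two systems of Example~\ref{ex:ratios} are equivalent to basic ones. To see this, move the origin to a profile $x^0$ and take $c=-1$ and $1-P=e_{k+1}$. The aggregator of the basic system is then $-1/\bigl(x_i^0+(e_{k+1}/e_k)(x_{-i})\bigr)$.

The second condition is that of Jensen~\cite{Jen10}. Its smooth form asks for a function $g$ with $\partial_ig=\Gamma_i(x_i,\sigma_i(x))$ for all $i$, where $\Gamma_i$ has a positive derivative in its second argument. We call such a $g$ a \emph{smooth potential}. Basic systems have one, but their compositions need not. The following instance of Example~\ref{ex:groups} shows this.

\begin{theorem}\label{thm:jensen}
There is a consistent system with four players that has no smooth potential.
\end{theorem}
\begin{proof}
On $(1,\infty)^4$, put $u=x_1+x_2$ and $v=x_3+x_4$, and let
\[
\sigma_1=x_2+v^2,\qquad\sigma_2=x_1+v^2,\qquad\sigma_3=x_4+u,\qquad\sigma_4=x_3+u .
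\]
This is the composition of two three-player systems that are equivalent to additive ones. So it is consistent by Theorem~\ref{thm:main}.

Let $g$ be a smooth potential, and write $g_{ij}=\partial_i\partial_jg$. For each $i$, the vector $(g_{ij})_{j\ne i}$ is a positive multiple of the gradient of $\sigma_i$. Hence $g_{13},g_{14},g_{23},g_{24},g_{34}$ all equal one positive function $\rho$, and $g_{12}=\rho/(2v)$. The symmetry of $\partial_1\partial_3\partial_4g$ and $\partial_2\partial_3\partial_4g$ shows that all partial derivatives of $\rho$ are equal. So $\rho$ is a function of $u+v$. The identity $\partial_1g_{23}=\partial_3g_{12}$ now gives $\rho'/\rho=-1/\bigl(v(2v-1)\bigr)$. The right side is not a function of $u+v$, a contradiction.
\end{proof}

\end{document}
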